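\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}} \nc{\SO}{\mathrm{SO}} \nc{\Or}{\mathrm{O}}
\nc{\sog}{\mathfrak{so}} \nc{\mg}{\mathfrak{m}}
\nc{\mca}{\mathcal{M}} \nc{\aca}{\mathcal{A}} \nc{\eca}{\mathcal{E}}
\nc{\ica}{\mathcal{I}} \nc{\jca}{\mathcal{J}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\vp}{\varphi} \nc{\vr}{\varrho} \nc{\eps}{\varepsilon}
\nc{\ddt}{\tfrac{d}{dt}} \nc{\dpar}{\frac{\partial}{\partial t}}
\nc{\tr}{\operatorname{tr}} \nc{\grad}{\operatorname{grad}}
\nc{\ricci}{\operatorname{Rc}} \nc{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
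\newtheorem{remark}[theorem]{Remark}

\title{Universality of the homogeneous Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ricci flow of left-invariant metrics on the groups $\SO(N)$ is universal among gradient flows.  Given a smooth function on a closed Riemannian manifold $X$, the normalized Ricci flow on $\SO(N)$ has, for all large $N$, an invariant manifold diffeomorphic to $X$ on which it is as $C^k$-close as we wish to the gradient flow of the function, up to a constant change of time scale.  In particular, every Morse-Smale gradient flow occurs.

Two applications are given.  Every closed connected stably parallelizable manifold, for instance every exotic sphere, is a component of a moduli space of homogeneous ancient solutions joining two Einstein metrics.  Also, left-invariant Einstein metrics on $\SO(N)$ form arbitrarily large and arbitrarily tight clusters as $N$ grows.
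\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to determine how complicated the phase portrait of the Ricci flow on a compact homogeneous manifold can be.  The normalized flow is a gradient flow, and we show that, as far as structurally stable dynamics is concerned, there is no other restriction.  This is so already for left-invariant metrics on the groups $\SO(N)$.  The main tool is a dynamical system with continuous parameters, obtained from the Ricci flow by letting $N\to\infty$.

Let $\mca_N$ be the space of left-invariant metrics on $\SO(N)$, and consider on it the {\it normalized Ricci flow}
\begin{equation}\label{NRF}
\dpar g=-2\ricci(g)+g.
\end{equation}
A curve $g(t)$ solves (\ref{NRF}) if and only if $s\mapsto -s\,g(-\log(-s))$ is a Ricci flow.  The fixed points are the Einstein metrics with $\ricci=\tfrac12 g$.  A trajectory from a fixed point $g_-$ to a fixed point $g_+$ is an ancient solution which emerges from $g_-$ and shrinks to a point with the shape of $g_+$.  The phase portrait of (\ref{NRF}) therefore records the Einstein metrics together with the ancient solutions between them.

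Our main result (see Theorem \ref{main}) is the following.  Let $f$ be a smooth function on a closed Riemannian manifold $X$, and let $k\geq 1$, $\eps>0$.  Then, for every sufficiently large $N$, there are an embedding $\iota:X\longrightarrow\mca_N$ whose image is invariant under (\ref{NRF}), and a constant $c>0$, such that
$$
\big\| c\,\iota^*(-2\ricci+g)-\grad f\big\|_{C^k(X)}<\eps .
$$
The image lies in the space $\mca_N^\Gamma$ of metrics which are invariant under conjugation by a certain subgroup $\Gamma\subset\Or(N)$, and it is normally hyperbolic there.  It is not produced by symmetries, as it meets each homothety class in a finite set.  In Section \ref{apps} we deduce that, for $N$ large in each case:

\begin{itemize}
\item Any given Morse-Smale gradient flow on a closed manifold is topologically equivalent to the restriction of (\ref{NRF}) to an invariant manifold.

\item Any given closed connected stably parallelizable manifold is a component of the space of $\Gamma$-invariant ancient solutions between two Einstein metrics.  For compact components which are cut out transversally, stable parallelizability is also necessary.

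\item There are as many pairwise non-homothetic left-invariant Einstein metrics on $\SO(N)$ as we wish, all within a factor $1+\eps$ of one another.
\end{itemize}

Since the manifold and the transitive group are prescribed, there is no parameter in equation (\ref{NRF}) that could be adjusted to $f$.  The parameters come instead from $\Gamma$.  We split $\RR^N$ into $2r$ blocks of almost the same dimension.  In the limit $N\to\infty$ their relative sizes are real numbers, which can be chosen so as to produce a fixed point with an $(r-1)$-dimensional kernel (see Proposition \ref{fold}).  The potential along this kernel starts with a sum of cubes, whose variables hardly interact.  To couple two of them, we take a small subspace in each of the two blocks, identify these subspaces, and make the corresponding diagonal subgroup of $\SO(N)$ very short.  We call this a {\it link}.  To leading order, a link of relative size $p$ between blocks $a$ and $b$ adds to the potential the term
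$$
-p^2\log(x_{aa}+x_{bb}),
$$
where $x_{aa}$ and $x_{bb}$ are the scales of the metric on the two blocks (see Lemma \ref{expansion}).  In this way we obtain a sum of cubes plus an arbitrary quadratic polynomial, and potentials of this kind contain all gradient dynamics (see Proposition \ref{cubic}).

A general framework for the homogeneous Ricci flow was set up by Lauret in \cite{L}, where two phase planes are also described, one of them on compact simple Lie groups.  Much is now known about the two ends of a solution: see \cite{B} for finite-time singularities, \cite{BL} for immortal solutions, and \cite{BLS,PeS,KP} for ancient solutions.  Phase portraits, on the other hand, have been studied one family at a time, for example in dimension three \cite{IJ,GP}, on spaces with two isotropy summands \cite{Bu}, on flag manifolds \cite{GM,AC} and on spheres \cite{Sb}.  Our theorem shows that a classification of such portraits in all dimensions would have to include that of all Morse-Smale gradient flows.  We also refer to \cite{Li}, where ancient solutions with a compact tangent shrinker are described by means of finite-dimensional ODE's.

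The construction draws on several earlier ideas.  Block metrics on $\SO(N)$ are a standard source of Einstein metrics (see \cite{DZ,ASS}).  Universality in the present sense was studied for the Euler equations by Tao \cite{T} and Torres de Lizaur \cite{TdL}, and the form of our statement follows \cite{TdL}.  The strategy of realizing prescribed vector fields near a degenerate equilibrium comes from work on parabolic equations, notably by Pol\'a\v{c}ik \cite{Po} and Vakulenko \cite{V}.  Proposition \ref{cubic} is a gradient version of the reduction to quadratic systems used by the latter.

We do not obtain attracting invariant manifolds, nor an effective bound for $N$.  Being an approximation result, the theorem does not decide whether a fixed compact Lie group has finitely many left-invariant Einstein metrics up to homothety (see \cite{BWZ,BK} for this kind of question).

\section{The Ricci flow as a gradient system}\label{gradsec}

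In this section we fix notation, state the main theorem and reduce it to a statement about cubic potentials.

\subsection{The potential}
We endow $\sog(N)$ with the inner product $\la Y,Y'\ra=-\tfrac12\tr YY'$, so that the Killing form is $-2(N-2)\ip$.  A metric in $\mca_N$ is written as $g=N\la A\cdot,\cdot\ra$, with $A$ positive definite.  The scalar curvature of $\la A\cdot,\cdot\ra$ is
\begin{equation}\label{scal}
R(A)=(N-2)\tr A^{-1}-\tfrac14\sum_{i,j}\la A[Y_i,Y_j],[Y_i,Y_j]\ra,
\end{equation}
where $\{Y_i\}$ is orthonormal for $\la A\cdot,\cdot\ra$ (see \cite[7.39]{Be}).  As the gradient of the scalar curvature on $\mca_N$ is $-\ricci$, equation (\ref{NRF}) is the gradient flow of the function $F_N$ with respect to the Riemannian metric $\|\cdot\|_A$, where
\begin{equation}\label{FN}
F_N(A)=\tfrac{4}{N^3}R(A)+\tfrac{2}{N^2}\log\det A, \qquad \|H\|_A^2=\tfrac{2}{N^2}\tr\big((A^{-1}H)^2\big).
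\end{equation}
We denote this gradient field by $Z_N$.  For a closed subgroup $\Gamma\subset\Or(N)$, the submanifold $\mca_N^\Gamma$ of metrics fixed by conjugation by $\Gamma$ is invariant under the flow, and on it $Z_N$ is the gradient of the restriction of $F_N$.

\subsection{Invariant manifolds}
Let $\phi_t$ be the flow of a smooth vector field $Z$ on a manifold $M$.  A closed invariant $C^l$ submanifold $S$ is {\it $l$-normally hyperbolic} if there are a continuous invariant splitting $TM|_S=TS\oplus E^s\oplus E^u$ and constants $C$ and $0\leq la<b$ such that
$$
\|D\phi_{\pm t}|_{TS}\|\leq Ce^{at}, \qquad \|D\phi_t|_{E^s}\|,\ \|D\phi_{-t}|_{E^u}\|\leq Ce^{-bt}, \qquad t\geq 0.
$$
The persistence theorem (see \cite{F1,HPS}) states that every vector field sufficiently $C^l$-close to $Z$ near $S$ has an $l$-normally hyperbolic invariant manifold which is $C^l$-close to $S$.

From now on we fix a closed Riemannian manifold $X$, a function $f\in C^\infty(X)$, an integer $k\geq 1$ and a number $\eps>0$.

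\begin{definition}\label{real}
A vector field $Z$ on $M$ {\it realizes} $f$ if there are a $C^{k+1}$ embedding $\iota:X\longrightarrow M$, with invariant and $(k+1)$-normally hyperbolic image, and a constant $c>0$, such that $\|c\,\iota^*Z-\grad f\|_{C^k}<\eps$.
\end{definition}

This property is unaffected by changes of coordinates and by multiplying $Z$ by a positive constant.  By the persistence theorem it is open for the topology of smooth convergence on compact sets.  It also passes from a slow system to a singular perturbation of it.

\begin{lemma}\label{slow}
Consider a system on $\RR^d\times\RR^{d'}$ of the form
$$
\ddt\xi=\delta^2\big(Y(\xi,\eta)+O(\delta)\big), \qquad \ddt\eta=L(\eta-h(\xi))+O(\delta),
$$
where the matrix $L$ has no eigenvalue on the imaginary axis, $Y$ and $h$ are smooth, and each $O(\delta)$ is $\delta$ times a smooth function of $(\xi,\eta,\delta)$ defined near $\{\delta=0\}$.  If the field $Y(\xi,h(\xi))$ realizes $f$, then so does the system for all small $\delta>0$.  The invariant manifold lies in a graph over the $\xi$-space and stays bounded as $\delta\to0$.
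\end{lemma}

\begin{proof}
Take a closed ball in $\RR^d$ containing the invariant manifold of $Y(\xi,h(\xi))$ in its interior.  Fenichel's slow manifold theorem \cite{F2} gives a locally invariant graph $\eta=h(\xi,\delta)$ over this ball, of class $C^{k+2}$ in $(\xi,\delta)$ and with $h(\cdot,0)=h$, whose normal rates of contraction and expansion are bounded away from zero.  The field on the graph is $\delta^2$ times a field which converges in $C^{k+1}$ to $Y(\xi,h(\xi))$, so it realizes $f$ within the graph.  All rates along the graph are $O(\delta^2)$, and hence the invariant manifold is $(k+1)$-normally hyperbolic in the whole space.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $X$, $f$, $k$ and $\eps$ be as above.  For every sufficiently large $N$ there is a closed subgroup $\Gamma\subset\Or(N)$ such that the normalized Ricci flow {\rm (\ref{NRF})} on $\mca_N^\Gamma$ realizes $f$.  Moreover, the embedding $\iota$ can be chosen so that:
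\begin{itemize}
\item[(i)] $g\leq(1+\eps)g'$ for all $g,g'\in\iota(X)$.

\item[(ii)] Each homothety class of Riemannian manifolds meets $\iota(X)$ in a finite set.
\end{itemize}
\end{theorem}

\begin{remark}
The statement is optimal in two respects.
\begin{itemize}
\item Only gradient fields can appear, since on any invariant submanifold $Z_N$ is the gradient of $F_N$ for the induced metric.

\item The error $\eps$ cannot be removed.  The Einstein metrics form a semialgebraic set, so $F_N$ has finitely many critical values, and there is no infinite chain of fixed points joined by nonconstant trajectories.  A smooth function on the circle may have such a chain.
\end{itemize}
\end{remark}

The proof is completed in Section \ref{proofsec}.

\subsection{Reduction to cubic potentials}
Let $E=E_r=\{\xi\in\RR^r:\sum\xi_a=0\}$, with its standard inner product.

\begin{proposition}\label{cubic}
For every sufficiently large $r$ there is a polynomial $Q$ on $E$ of degree at most $2$ such that the gradient of $\sum\xi_a^3+Q$ on $E$ realizes $f$.
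\end{proposition}

\begin{proof}
Embed $X$ isometrically in some $\RR^d$ by Nash's theorem, and let $\pi$ be the nearest point projection of a tubular neighborhood onto $X$.  The gradient of $f\circ\pi-C\dist(\cdot,X)^2$ equals $\grad f$ along $X$, and its normal rate of contraction is $2C-O(1)$.  Hence it realizes $f$ when $C$ is large.  By openness, so does the gradient of some polynomial $\Phi$.

We next lower the degree.  Suppose that $\Phi=\Phi_0+\Phi_1\Phi_2$, where $\Phi_1\Phi_2$ is one of the monomials of $\Phi$, of degree $l\geq4$, and $\deg\Phi_1=2$.  Add two Euclidean coordinates $y_1,y_2$ and consider
$$
\Phi_0+\delta^{-1}(y_1\Phi_1+y_2\Phi_2)-\delta^{-2}y_1y_2.
$$
In terms of $\xi\in\RR^d$ and $\eta_i=y_i/\delta$, its gradient multiplied by $\delta^2$ is
\begin{gather*}
\ddt\xi=\delta^2(\nabla\Phi_0+\eta_1\nabla\Phi_1+\eta_2\nabla\Phi_2), \\
\ddt\eta_1=\Phi_1-\eta_2, \qquad \ddt\eta_2=\Phi_2-\eta_1.
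\end{gather*}
The slow field is $\nabla\Phi$, so Lemma \ref{slow} applies.  A monomial of degree $l$ has been replaced by monomials of degrees $3$, $l-1$ and $2$.  After finitely many steps we may thus assume that $\deg\Phi\leq3$.

Write the cubic part of $\Phi$ as $\sum\ell_a^3$, with $\ell_a$ linear forms on $\RR^d$.  Replacing each $\ell$ by the three forms $6^{-1/3}(2\ell,-\ell,-\ell)$, we get $\sum\ell_a=0$.  Appending pairs $(\ell,-\ell)$, we make $\sum\ell_a^2$ a positive multiple of the squared norm.  Appending zeros, we make the number $r$ of forms any large integer.  Then $(\ell_1,\dots,\ell_r)$ is a homothety of $\RR^d$ onto a subspace $E'\subset E$, which carries $\Phi$ to the restriction of $\sum\xi_a^3+Q_0$ for some $Q_0$ of degree at most $2$.  By Lemma \ref{slow}, with the component orthogonal to $E'$ as fast variable, $Q=Q_0-\delta^{-2}\dist(\cdot,E')^2$ works for small $\delta$.
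\end{proof}

\section{Block metrics on $\SO(N)$}\label{blocksec}

We now define the groups $\Gamma$, compute the scalar curvature on $\mca_N^\Gamma$ and let $N$ tend to infinity.

\subsection{Blocks and links}
Let $I=\{1,\dots,2r\}$.  The letters $a,b$ will denote indices in $\{1,\dots,r\}$.  A {\it leg} is an ordered pair $e=(a,b)$ with $a\neq b$, and its {\it parent} is $a$.  We put $\bar e=(b,a)$ and call $\{e,\bar e\}$ the {\it link} $ab$.  Let $J$ be the union of $I$ and the set of legs, and take an orthogonal decomposition
$$
\RR^N=\bigoplus_{j\in J}V_j, \qquad \dim V_j=Nm_j\geq5, \qquad m_{(a,b)}=m_{(b,a)}=:p_{ab}.
$$
The {\it block} $i\in I$ is the sum of $V_i$ and the $V_e$ with parent $i$.  Its relative size is denoted by $n_i$, so that
\begin{equation}\label{sizes}
m_a=n_a-\sum_{b\neq a}p_{ab}, \qquad m_i=n_i\quad(i>r), \qquad \sum n_i=1.
\end{equation}
For each link we identify both $V_e$ and $V_{\bar e}$ with $\RR^P$, $P=Np_{ab}$, and we define
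$$
\Gamma=\prod_{i\in I}\Or(V_i)\times\prod_{a<b}\{(T,\pm T):T\in\Or(Np_{ab})\}.
$$
A pair $j,k\in J$, possibly with $j=k$, is called {\it ordinary} unless $\{j,k\}$ is contained in a link.

The group $\Gamma$ can change the sign of each $V_j$ separately.  It follows that the summands $V_j\wedge V_k$ of $\sog(N)$ with $j,k$ ordinary are absolutely irreducible and occur with multiplicity one.  What remains is, for each link, the subalgebra
$$
\sog(V_e\oplus V_{\bar e})=\sog(P)\oplus\sog(P)\oplus\mg_0\oplus\mg_1\oplus\mg_2,
$$
where $\mg_0$, $\mg_1$, $\mg_2$ are the scalar, the skew-symmetric and the traceless symmetric matrices in $V_e\otimes V_{\bar e}$.  Their dimensions are
$$
d_0=1, \qquad d_1=\tfrac12P(P-1), \qquad d_2=\tfrac12(P-1)(P+2).
$$
The only equivalence of modules is between the two copies of $\sog(P)$.  Thus $A\in\mca_N^\Gamma$ is given by its eigenvalues $x_{jk}=x_{kj}$ on the ordinary summands and, for each link, by its eigenvalues $w_0,w_1,w_2$ on $\mg_0,\mg_1,\mg_2$ and a positive definite $2\times2$ matrix $M$ acting on $\sog(P)\otimes\RR^2$.  We parameterize the quadratic form of $M$ as
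\begin{equation}\label{M}
M(\xi_1,\xi_2)=u(\xi_1-\xi_2)^2+z\big(\vp\xi_1+(1-\vp)\xi_2\big)^2, \qquad u,z>0,\quad \vp\in\RR.
\end{equation}
Here $z$ is the scale of the diagonal $\sog(P)$.  One has
\begin{equation}\label{Mmet}
\det M=uz, \qquad \tr\big((M^{-1}dM)^2\big)=(d\log u)^2+(d\log z)^2+\tfrac{2z}{u}d\vp^2.
\end{equation}
Note that the number of coordinates does not depend on $N$.

\subsection{Scalar curvature}
Choose an orthonormal basis of $\RR^N$ adapted to the $V_j$.  The standard basis of $\sog(N)$ is indexed by the edges of the complete graph on these $N$ vectors, and its structure constants are $\pm1$ on triangles and zero otherwise.  An edge is ordinary if it lies in an ordinary summand, in which case it carries the eigenvalue $x$ of $A$.  For each link we set
\begin{equation}\label{qbg}
q_e=\sum_l\frac{m_l}{x_{el}^2}, \qquad \beta=\sum_l\frac{m_l}{x_{el}x_{\bar el}}, \qquad \gamma=\sum_lm_l\frac{(x_{el}-x_{\bar el})^2}{x_{el}x_{\bar el}},
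\end{equation}
where $l$ runs over $J\setminus\{e,\bar e\}$, and also
$$
\Theta(w)=\frac{4u+z(2\vp-1)^2}{ww_1}+\frac{(w-w_1)^2}{uww_1}.
$$

\begin{lemma}\label{scallem}
For any $A\in\mca_N^\Gamma$,
\begin{align*}
R(A)=&\ (N-2)\sum\frac1x-\frac12\sum\frac{x^2+x'^2+x''^2}{xx'x''} \\
&+\sum_{a<b}\Big(R_{ab}-\frac N2d_1(q_eM_{11}+q_{\bar e}M_{22})-\frac N2\sum_{i=0}^2d_i\Big(\beta w_i+\frac{\gamma}{w_i}\Big)\Big).
\end{align*}
The first sum is over the ordinary edges, the second is over the triangles with three ordinary sides $x,x',x''$, and
\begin{align*}
R_{ab}=&\ \frac{(P-2)d_1}{2}\Big(\frac1z+\frac1u-\frac{z\vp^2(1-\vp)^2}{u^2}\Big)+(2P-2)\sum_{i=0}^2\frac{d_i}{w_i} \\
&-\frac z8\Big(\frac{(P-2)d_1}{w_1^2}+\frac{Pd_2}{w_2^2}\Big)-\frac{P-1}{2}\Theta(w_0)-\frac{(P-2)d_2}{4}\Theta(w_2).
\end{align*}
\end{lemma}

\begin{proof}
Each edge lies in $N-2$ triangles, so the first term of (\ref{scal}) can be distributed over triangles.  A triangle which is not contained in a link has at least two ordinary sides.  These are eigenvectors of $A$ and determine the triangle, so only diagonal entries of $A$ and $A^{-1}$ enter its contribution to (\ref{scal}).  If those sides have eigenvalues $x,x'$, and the entries of $A$ and $A^{-1}$ on the third side are $y$ and $y^*$, the contribution is
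$$
\frac1x+\frac1{x'}-\frac{y+y^*(x-x')^2}{2xx'}.
$$
Adding up gives the first formula, with $R_{ab}$ the scalar curvature of the restriction of $A$ to $\sog(2P)$.

To compute $R_{ab}$, put $G=M^{-1}$.  By (\ref{M}), the bilinear form $G$ equals $\tfrac1z(1,1)^{\otimes2}+\tfrac1u(1-\vp,-\vp)^{\otimes2}$.  By (\ref{scal}), the subalgebra $\sog(P)\oplus\sog(P)$ has scalar curvature
$$
\tfrac12(P-2)d_1\Big(2\tr G-\sum M_{ij}G_{ij}^2\Big),
$$
which is the first term of $R_{ab}$.  Let $\{Y_l\}$ be an orthonormal basis of $\sog(P)$, and let
$$
c_{ij}=\sum\big(\tr (Y_lU)^tU'\big)^2,
$$
where the sum is over $l$ and over orthonormal bases $\{U\}$ of $\mg_i$ and $\{U'\}$ of $\mg_j$.  The two copies of $\sog(P)$ act on $P\times P$ matrices by $U\mapsto YU$ and $U\mapsto-UY$.  Their matrix entries between $\mg_i$ and $\mg_j$ differ by a sign $\epsilon_{ij}$, which is $-1$ if exactly one of $i,j$ equals $1$ and is $+1$ otherwise.  The rest of $R_{ab}$ is therefore
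\begin{equation}\label{rest}
Pd_1\tr G+(2P-2)\sum_i\frac{d_i}{w_i}-\sum_{i,j}c_{ij}\Big(\frac{M(1,\epsilon_{ij})}{4w_iw_j}+\frac{G(1,\epsilon_{ij})\,w_j}{2w_i}\Big).
\end{equation}
The Casimir constants of $\sog(P)$ on $\RR^P$, $\mg_1$ and $\mg_2$ are $P-1$, $2(P-2)$ and $2P$.  Thus $\sum_jc_{ij}=(P-1)d_i$.  Since the component of $YU$ with the same symmetry as $U$ is $\tfrac12[Y,U]$, we obtain $c_{00}=c_{02}=0$ and
$$
c_{11}=\tfrac12(P-2)d_1, \quad c_{22}=\tfrac12Pd_2, \quad c_{01}=P-1, \quad c_{12}=\tfrac12(P-2)d_2.
$$
In particular $c_{11}+c_{22}=2(c_{01}+c_{12})=Pd_1$.  The formula follows from (\ref{rest}) by using $2\tr G=G(1,1)+G(1,-1)$, $G(1,-1)=1/u$, $M(1,1)=z$ and $M(1,-1)=4u+z(2\vp-1)^2$.
\end{proof}

As a check, $A=I$ corresponds to $z=2$, $u=\vp=\tfrac12$, $w_i=1$, and the lemma gives $R_{ab}=P(P-1)(2P-1)$, which is the scalar curvature of $(\SO(2P),\ip)$.

\subsection{The limit flow}\label{limitsec}
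Let $N\to\infty$ in such a way that each $m_j$ converges to a positive number, still called $m_j$.  In each link we write $p=p_{ab}$ and substitute
$$
z=p\zeta.
$$
By Lemma \ref{scallem}, the function $F_N$ converges, up to the additive constant $\sum p^2\log p$, to
\begin{equation}\label{F}
F=\sideset{}{'}\sum_{j,k}m_jm_k\Big(\frac2{x_{jk}}+\log x_{jk}\Big)-\sideset{}{'}\sum_{j,k,l}m_jm_km_l\frac{x_{jk}}{x_{jl}x_{kl}}+\sum_{a<b}F_{ab}.
\end{equation}
The primes mean that only terms in which all pairs are ordinary are kept, and
\begin{align}
F_{ab}=p^2\Big[&\log(u\zeta)+\frac1\zeta-u(q_e+q_{\bar e})-p\zeta\big(q_e\vp^2+q_{\bar e}(1-\vp)^2\big) \label{Fab} \\
&+\sum_{i=1}^2\Big(\log w_i-\beta w_i-\frac\gamma{w_i}\Big)\Big] \notag \\
+\,p^3\Big[&\frac1u-\frac{z\vp^2(1-\vp)^2}{u^2}+\sum_{i=1}^2\Big(\frac4{w_i}-\frac{z}{4w_i^2}\Big)-\frac12\Theta(w_2)\Big]. \notag
\end{align}
By (\ref{Mmet}), the Riemannian metric in (\ref{FN}) is diagonal in our coordinates, and it converges to
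\begin{align}
&\sideset{}{'}\sum_{j,k}m_jm_k(d\log x_{jk})^2 \label{weights} \\
&\quad+\sum_{a<b}p^2\Big((d\log u)^2+(d\log\zeta)^2+\frac{2p\zeta}{u}d\vp^2+\sum_{i=1}^2(d\log w_i)^2\Big). \notag
\end{align}
So the components of $Z_N$ along all coordinates other than the $w_0$'s converge to those of the gradient of $F$ with respect to (\ref{weights}).  Each $w_0$ has weight $2/N^2$, and Lemma \ref{scallem} shows that its equation converges to
$$
\ddt\log w_0=1-\beta w_0+\frac\gamma{w_0}+p\,w_0\frac{\partial}{\partial w_0}\Big(\frac4{w_0}-\Theta(w_0)\Big).
$$
We call the resulting vector field $Z$ the {\it limit field}.  By construction,
\begin{equation}\label{conv}
Z_N\longrightarrow Z \qquad\mbox{smoothly on compact sets}.
\end{equation}

We regard $F$ and $Z$ as depending, through (\ref{sizes}), on the real parameters $n=(n_i)$ and $p=(p_{ab})$.  Every term of $F$ which involves a given coordinate is divisible by the weight of that coordinate in (\ref{weights}).  For $\vp$, this is because it only occurs multiplied by $p^2z$.  Hence {\it both $F$ and $Z$ are polynomial in $(n,p)$}, and $dF$ is the contraction of (\ref{weights}) with $Z$ for all values of the parameters, including $p=0$.

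At $p=0$ the limit flow reads
\begin{equation}\label{p0}
\left\{\begin{array}{l}
\ddt\log x_{jk}=1-\sum\limits_{l\in I}n_lK(x_{jk},x_{jl},x_{kl}), \qquad j,k\ \mbox{ordinary}, \\[10pt]
\ddt\log w_i=1-\sum\limits_{l\in I}n_lK(w_i,x_{el},x_{\bar el}), \qquad i=0,1,2, \\[10pt]
\ddt\log u=1-u(q_e+q_{\bar e}), \qquad \ddt\log\zeta=1-1/\zeta, \\[6pt]
\ddt\vp=-u\big(q_e\vp-q_{\bar e}(1-\vp)\big),
\end{array}\right.
\end{equation}
where
$$
K(x,x',x'')=\frac{x^2-(x'-x'')^2}{xx'x''}.
$$
From now on, $x$ stands for $(x_{ij})_{i,j\in I}$ only, $y$ for the $x_{ej}$ with $e$ a leg and $j\in I$, and $v$ for all the remaining coordinates.  We call $y$ and $v$ the {\it light} coordinates.  The equations for $x$ in (\ref{p0}) form a closed system $Z^0$, which is the gradient of
\begin{equation}\label{F0}
F^0(x,n)=\sum_{i,j\in I}n_in_j\Big(\frac2{x_{ij}}+\log x_{ij}\Big)-\sum_{i,j,l\in I}n_in_jn_l\frac{x_{ij}}{x_{il}x_{jl}}
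\end{equation}
with respect to $\sum n_in_j(d\log x_{ij})^2$.

\section{A degenerate fixed point}\label{foldsec}

In this section we find a zero of $Z^0$ with a large kernel, and we show that the light coordinates do not enlarge this kernel.

\subsection{The flow without links}
Let $\omega=(1,\dots,1,-1,\dots,-1)\in\RR^{2r}$, with $r$ entries of each sign, and put $\vr=1/(2r)$.  We view $E$ as a subspace of the first factor of $\RR^r\times\RR^r$, on which the symmetric group $S_r$ acts by permutations.

Suppose that $Z^0(x^0,n^0)=0$, where $x^0$ and $n^0$ are $S_r$-invariant, and that the kernel of the linearization is isomorphic to $E$ as an $S_r$-module.  Fix such an isomorphism, and let
$$
\theta=\theta(x)\in E
$$
be the orthogonal projection of $(\log x_{ij}-\log x^0_{ij})$ onto the kernel, for the weights $n^0_in^0_j$.  Write the nearby parameters as $n=n^0+\nu+\lambda\omega$, with $\nu\in E$ and $\lambda\in\RR$.  Only parameters of this form will be used.  The restriction of $F^0$ to each nearby fiber of $\theta$ has a unique critical point $x(\theta,n)$ close to $x^0$, and we let $\Psi_0(\theta,n)$ be the critical value.  This is an $S_r$-invariant analytic function.  Its Taylor terms of order at most three which involve $\theta$ are therefore of the form
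\begin{equation}\label{taylor}
c_1\sum\nu_a\theta_a+c_2\lambda\sum\theta_a^2+c_3\sum\theta_a^3+\sum\big(c'\nu_a\theta_a^2+c''\nu_a^2\theta_a+c'''\lambda\nu_a\theta_a\big).
\end{equation}
For the same reason, $\log x_{aa}(\theta,n^0)=\log x^0_{aa}+c_4\theta_a+O(|\theta|^2)$.

\begin{proposition}\label{fold}
For every sufficiently large $r$ there is such a pair $(x^0,n^0)$ for which $c_1,c_2,c_3,c_4$ are all nonzero.  Moreover, as $r\to\infty$,
\begin{equation}\label{asymp}
n^0_i=\vr+O(\vr^2), \qquad x^0_{ii}=\vr+O(\vr^2), \qquad x^0_{ij}=1+O(\vr)\quad(i\neq j).
\end{equation}
\end{proposition}

\begin{proof}
In this proof, vectors and arrays carry the sup norm and a bar denotes the average of the entries.  Each symmetric array indexed by the pairs $i\neq j$ can be written uniquely as $\alpha_i+\alpha_j+B_{ij}$, where $\bar\alpha=0$ and all the rows of $B$ have the same sum.  Indeed, $(2r-2)\alpha_i$ is the deviation of the $i$-th row sum from the average row sum.  Both projections are bounded independently of $r$.  We use the coordinates
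\begin{gather*}
\log x_{ij}=\vr(2+\alpha_i+\alpha_j)+\vr^2B_{ij}\quad(i\neq j), \qquad x_{ii}=\vr s_i, \\
n_i=\vr(1+\vr\pi_i), \qquad \bar\pi=0.
\end{gather*}
We let them range over a complex domain $|\alpha|,|\pi|\leq10$, $|s-1|\leq\tfrac12$, $|B|\leq C$, with $C$ a large absolute constant.  All the error terms below are holomorphic there, with bounds independent of $r$.  By Cauchy's estimates, the same bounds hold for their derivatives on a slightly smaller domain.

Let $i\neq j$.  The term $l=i$ in (\ref{p0}) has $K=2/x_{ij}-x_{ii}/x_{ij}^2$, and similarly for $l=j$.  Thus these two terms contribute to $\sum n_l(K-1)=-Z^0_{ij}$ the amount
$$
2\vr+\vr^2\big(\pi_i+\pi_j-4(2+\alpha_i+\alpha_j)-s_i-s_j\big)+O(\vr^3).
$$
For $l\neq i,j$ we have
$$
K-1=-2\vr(1+\alpha_l)+\vr^2\big(B_{ij}-B_{il}-B_{jl}+2(1+\alpha_l)^2-(\alpha_i-\alpha_j)^2\big)+O(\vr^3),
$$
and $\sum_{l\neq i,j}n_l(1+\alpha_l)=1+\vr(\overline{\pi\alpha}-2-\alpha_i-\alpha_j)+O(\vr^2)$.  Hence the terms of order $\vr$ cancel, and with $h_i=\alpha_i^2+2\alpha_i-\pi_i+s_i$ we get
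\begin{equation}\label{Zij}
\vr^{-2}Z^0_{ij}=h_i+h_j-B_{ij}+2\bar B-2\alpha_i\alpha_j+2\big(1+\overline{\pi\alpha}-\overline{\alpha^2}\big)+O(\vr).
\end{equation}
The equation $Z^0_{ii}=0$ is equivalent to
\begin{equation}\label{Zii}
x_{ii}=n_i+x_{ii}^2\sum_{l\neq i}\frac{n_l}{x_{il}^2},
\end{equation}
which has the form $s_i=1+O(\vr)$.

The map $B\mapsto B-2\bar B$ is an involution of norm at most $3$.  By the contraction principle, (\ref{Zii}) and the $B$-component of (\ref{Zij}) can thus be solved for $(s,B)$ as bounded holomorphic functions of $(\alpha,\pi)$, and their derivative in $(s,B)$ is invertible.  The array $(\alpha_i\alpha_j)_{i\neq j}$ has row sums $-\alpha_i^2$, so its $\alpha$-component is $O(\vr)$.  The system $Z^0=0$ is therefore reduced to
\begin{equation}\label{E}
\eca(\alpha,\pi)=\alpha^2-\overline{\alpha^2}+2\alpha-\pi+O(\vr)=0,
\end{equation}
where $\alpha^2$ is taken entrywise.  The map $\eca$ is real on real data and is equivariant under $S_r\times S_r$.

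For $\alpha=-\chi\omega$ and $\pi=-\mu\omega$, equation (\ref{E}) is the scalar equation $\mu-2\chi+O(\vr)=0$.  This gives a branch of solutions $\chi(\mu)=\mu/2+O(\vr)$ for $\mu$ near $2$.  Along the branch, $D_\alpha\eca$ is a scalar on each of $E$, the copy of $E$ in the second factor, and $\RR\omega$.  The three scalars are, respectively,
$$
2-\mu+O(\vr), \qquad 2+\mu+O(\vr), \qquad 2+O(\vr).
$$
The first has a simple zero $\mu_0=2+O(\vr)$, and we let $(x^0,n^0)$ be the corresponding solution.  Its kernel is isomorphic to $E$, and (\ref{asymp}) holds.

The equations $\eca=0$ and $\nabla_\theta\Psi_0=0$ both come from $Z^0=0$ by multiplying by invertible matrices and eliminating nondegenerate variables.  Each of the following three properties is preserved by these operations.
\begin{itemize}
\item The derivative with respect to the parameters in a nonzero direction $\nu\in E$ is not in the image of the linearization.  This holds since $D_\pi\eca=-\mathrm{Id}+O(\vr)$, and it means that $c_1\neq0$.

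\item Along the symmetric branch, the determinant of the linearization vanishes to order exactly $r-1$.  This holds since $\mu_0$ is a simple zero, and it means that $c_2\neq0$.

\item The second derivative along some vector of the kernel is not in the image of the linearization.  This holds since, for $\xi=(1,-1,0,\dots,0)\in E$, the $E$-component of $D_\alpha^2\eca(\xi,\xi)=2\xi^2+O(\vr)$ is nonzero.  It means that $c_3\neq0$.
\end{itemize}
Finally, along the kernel vector with $d\alpha=\xi$, the sum in (\ref{Zii}) for $i=1$ has derivative $-2\vr+O(\vr^2)\neq0$.  Differentiating (\ref{Zii}) gives $dx_{11}\neq0$, so $c_4\neq0$.
\end{proof}

After changing the sign of the identification of the kernel with $E$ if necessary, we assume that $c_3>0$.

\subsection{The light coordinates}\label{lightsec}
Given $(x,n)$, put $q_a=\sum_{l\in I}n_l/x_{al}^2$ and define light coordinates $\hat y,\hat v$ as follows.  In each ordinary pair we replace every leg by its parent, so that $x_{ej}=x_{aj}$ for $e=(a,b)$, and so on.  In the link $ab$ we set
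$$
w_0=w_1=w_2=x_{ab}, \qquad u=\frac1{q_a+q_b}, \qquad \zeta=1, \qquad \vp=\frac{q_b}{q_a+q_b}.
$$
It follows from (\ref{p0}) that
\begin{equation}\label{hat}
\begin{array}{c}
\mbox{at $(x,\hat y,\hat v)$ and $p=0$, each light component of $Z$} \\
\mbox{is either zero or a component of $Z^0(x,n)$.}
\end{array}
\end{equation}
In particular, $x^0$ extends to a zero $o$ of $Z$ for the parameters $(n^0,0)$.

\begin{lemma}\label{hyp}
For large $r$, the derivative at $o$ of the light components of $Z$ with respect to the light coordinates has only real nonzero eigenvalues.
\end{lemma}

\begin{proof}
The system (\ref{p0}) is triangular.  The equations for $(x_{ej})_{j\in I}$ involve only these coordinates and $x$.  The equation for a coordinate of $v$ involves only that coordinate, $x$ and $y$, and also $u$ in the case of $\vp$.  Since $K$ has positive derivative in its first argument, the $w_i$ and the coordinates indexed by two legs give negative eigenvalues.  The coordinates $u$, $\zeta$, $\vp$ give $-1$, $1$, $-1$.

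It remains to consider $y_j=x_{ej}$, $j\in I$, for a leg $e$ with parent $a$.  These equations are a gradient system, the potential being the coefficient of $p_{ab}$ in $F$, so the eigenvalues are real.  If $\eta_j=d\log y_j$, then the differential of $K(y_j,y_l,x_{jl})$ is
$$
\Big(\frac{y_j}{y_lx_{jl}}+\frac{y_l}{y_jx_{jl}}\Big)(\eta_j-\eta_l)+\frac{x_{jl}}{y_jy_l}(\eta_j+\eta_l)-\frac{2\eta_j}{y_j}.
$$
We evaluate this at $y_j=x^0_{aj}$, multiply by $n^0_l$ and sum over $l$, using (\ref{asymp}).  Suppose that $\eta$ is in the kernel and has sup norm $1$.

For $j\neq a$, the term $l=a$ is $2\eta_j+O(\vr)$, the term $l=j$ is $O(\vr)$, and the other terms add up to $\eta_j-\bar\eta+O(\vr)$.  Thus $|\eta_j|\leq\tfrac13+O(\vr)$.  For $j=a$ the sum is exactly
$$
x^0_{aa}\sum_{l\neq a}\frac{n^0_l}{(x^0_{al})^2}(\eta_a-\eta_l),
$$
so $\eta_a$ is a convex combination of the other $\eta_l$.  This contradicts $|\eta|=1$.
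\end{proof}

\section{Proof of the main theorem}\label{proofsec}

We fix $r$ so large that Propositions \ref{cubic} and \ref{fold} and Lemma \ref{hyp} hold.  Constants may now depend on $r$.

\subsection{The reduced potential}
Complete $\theta$ to a system of coordinates $(\theta,\sigma)$ centered at $o$, where $\sigma$ consists of linear functions $\sigma'$ of $\log x-\log x^0$ and of the light coordinates.  The linearization of $Z^0$ is self-adjoint, so $d\theta\circ DZ=0$ at $o$.  By Lemma \ref{hyp}, the restriction
$$
L=DZ|_{\ker d\theta}
$$
has only real nonzero eigenvalues.

For $(\theta,n,p)$ near $(0,n^0,0)$, the implicit function theorem gives a unique small $\sigma=\sigma(\theta,n,p)$ at which the light components of $Z$ and the derivative $\partial F/\partial\sigma'$ vanish.  All of $\partial F/\partial\sigma$ then vanishes.  Let $\Psi(\theta,n,p)$ be the value of $F$ at this point, so that $\Psi(\theta,n,0)=\Psi_0(\theta,n)$.  At such a point $dF=\la\nabla\Psi,d\theta\ra$, where $\nabla$ is the Euclidean gradient in $\theta$.  Since the weights of $x$ in (\ref{weights}) are positive, we get
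\begin{equation}\label{ZLS}
Z(\theta,\sigma(\theta,n,p))=T(n,p)\nabla\Psi, \qquad d\theta\circ T(n^0,0)=c_0\,\mathrm{Id},
\end{equation}
for an analytic family of linear maps $T$.  The last map is positive definite and $S_r$-equivariant, which is why it is a scalar $c_0>0$.

The next lemma computes the effect of the links.  Let $\jca$ be the ideal generated by the components of $\nabla\Psi_0$ in the ring of analytic germs in $(\theta,n)$.

\begin{lemma}\label{expansion}
With $x=x(\theta,n)$ as in Section \ref{foldsec},
$$
\Psi=\Psi_0+\sum_{a<b}p_{ab}^2\big(2-\log(x_{aa}+x_{bb})\big)+\Psi_1+\Psi_2+O(|p|^3),
$$
where $\Psi_1$ is a linear form in $p$ with coefficients in $\jca^2$, and $\Psi_2$ is a quadratic form in $p$ with coefficients in $\jca$.
\end{lemma}

\begin{proof}
We first eliminate the light coordinates.  Let $\ica$ be the ideal generated by the components of $Z^0$ in the analytic germs in $(x,n)$.  Expand
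$$
F=F^0(x)+F^1(x,y)+F^2(x,y,v)+O(|p|^3),
$$
with $F^d$ homogeneous of degree $d$ in $p$.  Let $y_0(x,n)$, $v_0(x,n)$ solve the light equations at $p=0$.  By (\ref{hat}) and Lemma \ref{hyp}, we have $(y_0,v_0)\equiv(\hat y,\hat v)$ modulo $\ica$.  Since the derivative of $F$ with respect to $\log x_{ej}$ is $2m_em_j$ times the corresponding component of $Z$, the point $y_0$ is critical for $F^1(x,\cdot)$.  Therefore the value of $F$ at the solution of the light equations for small $p$ is
\begin{equation}\label{G}
F^0(x)+F^1(x,y_0)+F^2(x,y_0,v_0)+O(|p|^3).
\end{equation}

To evaluate this, note that (\ref{F0}) does not change if a block is subdivided and the pieces inherit its entries.  So $F^0(x,n)$ is also given by formula (\ref{F0}) with index set $J$ and sizes $m_j$, each leg being replaced by its parent in $x$.  The ordinary terms of this expression are those of $F(x,\hat y,\hat v)$.  Up to $O(|p|^3)$, the remaining terms are, for each link,
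$$
p_{ab}^2\Big[\sum_{c=a,b}(\log x_{cc}-q_cx_{cc})+2\Big(\log x_{ab}-\beta x_{ab}-\frac{\gamma}{x_{ab}}\Big)\Big].
$$
Comparing with (\ref{Fab}), we obtain that $F^1(x,\hat y)=0$ and
$$
F^2(x,\hat y,\hat v)=\sum_{a<b}p_{ab}^2\Big[-\log(q_a+q_b)-\sum_{c=a,b}(\log x_{cc}-q_cx_{cc})\Big].
$$
As $y_0$ is a critical point and $y_0\equiv\hat y$, the coefficients of $F^1(x,y_0)$ lie in $\ica^2$.  As $Z^0_{cc}=1-q_cx_{cc}$, we have $q_c\equiv1/x_{cc}$, and so
$$
F^2(x,y_0,v_0)\equiv\sum_{a<b}p_{ab}^2\big(2-\log(x_{aa}+x_{bb})\big) \pmod\ica.
$$

We now take the critical value of (\ref{G}) in $\sigma'$.  To second order in $p$, it is the value at $x(\theta,n)$ plus a quadratic expression in the $\sigma'$-derivatives of $F^1(x,y_0)$, and these derivatives have coefficients in $\ica$.  The lemma follows, since the substitution $x=x(\theta,n)$ maps $\ica$ into $\jca$.
\end{proof}

\subsection{Choice of the parameters}

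\begin{proposition}\label{tune}
Let $Q$ be a polynomial on $E$ of degree at most $2$.  There are $\tau\in E$, numbers $\kappa_{ab}>0$ and an analytic curve $n(\delta)=n^0+O(\delta^2)$ such that, for $p_{ab}=\delta\sqrt{\kappa_{ab}}$,
$$
\delta^{-4}(\nabla\Psi)\big(\delta^2(\tau+\xi),n(\delta),p\big)=c_3\nabla\Big(\sum\xi_a^3+Q\Big)+O(\delta).
$$
The left hand side is analytic in $(\xi,\delta)$ near $\{\delta=0\}$.
\end{proposition}

\begin{proof}
Let $\kappa$, $\tau$ and $\lambda'\in\RR$ be arbitrary for the moment, and put
$$
n=n^0+\delta^2(\nu'+\lambda'\omega), \qquad H(\theta)=-\sum_{a<b}\kappa_{ab}\log\big(x_{aa}(\theta,n^0)+x_{bb}(\theta,n^0)\big).
$$
At $\theta=\delta^2\tau$, both $\nabla\Psi_0$ and $\nabla^2\Psi_0$ are $O(\delta^2)$.  By (\ref{taylor}) and Lemma \ref{expansion},
$$
\delta^{-2}\nabla\Psi(\delta^2\tau,n,p)=c_1\nu'+\nabla H(0)+O(\delta).
$$
Since $c_1\neq0$, there is an analytic curve $\nu'(\delta)\in E$ for which
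$$
\nabla\Psi(\delta^2\tau,n,p)=\delta^4c_3\nabla Q(0),
$$
and $\nu'(0)$ depends only on $\kappa$.

We now compute the quadratic Taylor term of $\Psi$ at $\delta^2\tau$, up to $O(\delta^3)$.  Call a quadratic form on $E$ {\it diagonal} if it can be written as $\sum D_a\xi_a^2$.
\begin{itemize}
\item By (\ref{taylor}), $\Psi_0$ contributes $\delta^2\sum(3c_3\tau_a+c_2\lambda'+c'\nu'_a(0))\xi_a^2$.

\item $\Psi_1$ contributes $O(\delta^3)$.

\item $\Psi_2$ contributes $\delta^2$ times the derivative of $\sum\xi_a^3$ along a vector which depends only on $\kappa$.  This is a diagonal form.

\item The remaining contribution is $\delta^2$ times the quadratic term of $H$.  The quadratic term of $\log x_{aa}(\theta,n^0)$ is invariant under the stabilizer of $a$ in $S_r$, so it is a combination of $\theta_a^2$ and $|\theta|^2$.  Moreover,
$$
-\log(e^{c_4\theta_a}+e^{c_4\theta_b})=-\log2-\tfrac{c_4}{2}(\theta_a+\theta_b)-\tfrac{c_4^2}{8}(\theta_a-\theta_b)^2+O(|\theta|^3).
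$$
\end{itemize}
The total is thus $\delta^2$ times
\begin{equation}\label{quad}
\frac{c_4^2}{4}\sum_{a<b}\kappa_{ab}\xi_a\xi_b+\sum_a\big(D_a(\kappa)+3c_3\tau_a+c_2\lambda'\big)\xi_a^2,
\end{equation}
where the $D_a(\kappa)$ do not depend on $\tau$ or $\lambda'$.

Extend the quadratic part of $c_3Q$ to $\RR^r$.  By adding a large multiple of $(\sum\xi_a)^2$, which vanishes on $E$, we make all its off-diagonal coefficients positive.  As $c_4\neq0$, we can choose $\kappa_{ab}>0$ so that (\ref{quad}) has these off-diagonal coefficients.  As $c_2,c_3\neq0$, we can then choose $\tau\in E$ and $\lambda'$ to match the diagonal ones.  Finally, the cubic Taylor term of $\Psi$ at $\delta^2\tau$ is $c_3\sum\xi_a^3+O(\delta)$, and the proposition follows from Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Q$ from Proposition \ref{cubic}, put $\Phi=\sum\xi_a^3+Q$, and choose the parameters as in Proposition \ref{tune}.  Introduce coordinates $(\xi,\eta)$ by
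$$
\theta=\delta^2(\tau+\xi), \qquad \sigma=\sigma(\theta,n,p)+\delta^4\eta.
$$
For bounded $(\xi,\eta)$, the point and the parameters are within $O(\delta)$ of $o$ and $(n^0,0)$.  So the $\sigma$-derivatives of the $\theta$-component and of the $\sigma$-component of $Z$ are $O(\delta)$ and $L+O(\delta)$, respectively.  By (\ref{ZLS}) and Proposition \ref{tune}, the limit flow takes the form
$$
\ddt\xi=\delta^2\big(c_0c_3\nabla\Phi(\xi)+O(\delta)\big), \qquad \ddt\eta=L\eta+T'\nabla\Phi(\xi)+O(\delta),
$$
with $T'$ a constant linear map and with analytic error terms.  By Lemma \ref{slow}, applied with $h=-L^{-1}T'\nabla\Phi$, the field $Z$ realizes $f$ for all small $\delta>0$.  The function $\theta$ embeds the invariant manifold in $E$.  This manifold has diameter $O(\delta^2)$ in our coordinates, so by (\ref{M}) the metrics on it differ by a factor less than $1+\eps$ if $\delta$ is small.

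Fix such a $\delta$.  All the $m_j$ are positive.  For each large $N$, choose the dimensions of the $V_j$ so that they add up to $N$, agree on the two legs of each link, and satisfy $\dim V_j/N\to m_j$.  By (\ref{conv}) and the persistence theorem, $Z_N$ realizes $f$ on $\mca_N^\Gamma$ for all large $N$, part (i) holds, and $\theta$ is still injective on $\iota(X)$.

To prove (ii), recall from \cite{OT} that for a left-invariant metric on a compact connected simple Lie group, the identity component of the isometry group consists of products of left and right translations.  By (\ref{asymp}) our metrics are not bi-invariant, so the left translations give the only simple ideal of the isometry algebra with the dimension of $\sog(N)$.  A homothety between two of these metrics which fixes the identity therefore normalizes the left translations, and so it is an automorphism.  Hence the corresponding operators $A$ have proportional spectra.  The $x_{ij}$ are eigenvalues of $A$, so their ratios take finitely many values on each homothety class.  These ratios determine $\theta$, because the kernel $E$ is orthogonal to the $S_r$-invariant direction of rescaling.  This completes the proof.
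\end{proof}

\begin{remark}
Since $\theta$ is scale invariant, rescaling to unit volume maps $\iota(X)$ diffeomorphically onto an invariant manifold of the volume-normalized Ricci flow, and it takes trajectories to trajectories.  The same phase portraits therefore occur for that normalization.
\end{remark}

\section{Ancient solutions and Einstein metrics}\label{apps}

Every trajectory in $\iota(X)$ is defined for all times and stays in a compact subset of $\mca_N$.  It thus defines a non-collapsed ancient solution of type I to the Ricci flow on $\SO(N)$.  In this section we turn the approximation in Theorem \ref{main} into exact statements about these solutions.

\subsection{Morse-Smale flows}
A gradient field on a closed manifold is {\it Morse-Smale} if its zeros are hyperbolic and their stable and unstable manifolds meet transversally.  By \cite{PS}, every field which is sufficiently $C^1$-close to it is {\it topologically equivalent} to it, that is, some homeomorphism takes the oriented trajectories of one to those of the other.  Theorem \ref{main} therefore gives the following.

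\begin{corollary}\label{MS}
Any Morse-Smale gradient flow on a closed manifold $X$ is topologically equivalent, for all large $N$, to the restriction of the normalized Ricci flow to an invariant submanifold of $\mca_N$ diffeomorphic to $X$.
\end{corollary}

\begin{corollary}
Given $l\geq1$ and $\eps>0$, for all large $N$ there are pairwise non-homothetic left-invariant Einstein metrics $g_0,\dots,g_l$ on $\SO(N)$ such that $\ricci(g_i)=\tfrac12g_i$ and $g_i\leq(1+\eps)g_j$ for all $i,j$.  Each $g_{i-1}$ is joined to $g_i$ by an ancient solution.
\end{corollary}

\begin{proof}
The gradient of $\sum\cos\xi_i$ on the flat torus $T^l$ is Morse-Smale and has a chain of $l+1$ zeros joined by trajectories.  Apply Corollary \ref{MS} and Theorem \ref{main}, (i).  The function $F_N$ is strictly increasing along the chain and all the $g_i$ have the same scalar curvature.  By (\ref{FN}) their volumes are distinct, so no two are homothetic.
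\end{proof}

\subsection{Moduli spaces of ancient solutions}
Let $g_-\neq g_+$ be hyperbolic fixed points of (\ref{NRF}) on $\mca_N^\Gamma$.  The space of $\Gamma$-invariant ancient solutions from $g_-$ to $g_+$, up to parabolic rescaling, is
$$
\aca^\Gamma(g_-,g_+)=\big(W^u(g_-)\cap W^s(g_+)\big)/\RR.
$$
We view it as a subset of a small sphere around $g_-$ in $W^u(g_-)$.  A connected component is called {\it regular} if $W^u(g_-)$ and $W^s(g_+)$ meet transversally along it, in which case it is a smooth manifold.

\begin{theorem}\label{moduli}
For a closed connected smooth manifold $W$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $W$ is stably parallelizable.

\item[(ii)] For some $N$, $W$ is diffeomorphic to a regular component of a space $\aca^\Gamma(g_-,g_+)$ on $\SO(N)$.

\item[(iii)] The same holds for all sufficiently large $N$.
\end{itemize}
\end{theorem}

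The topological part of the argument is the classical relation between connecting manifolds and the Pontryagin-Thom construction (see \cite{Fr}).

\begin{proof}
Clearly (iii) implies (ii).  If (ii) holds, then $W$ is a submanifold of a sphere whose normal bundle is the restriction of the normal bundle of the contractible manifold $W^s(g_+)$.  This gives (i).

Assume (i).  Then $W$ embeds in some sphere $S^{d-1}$ with trivial normal bundle, of rank $l\geq1$, so there is a smooth map $\psi:S^{d-1}\longrightarrow S^l$ having $W$ as the preimage of a regular value $y_0$.  The manifold $S^l\times D^{d+1}$ consists of a $0$-handle and an $l$-handle with belt sphere $\{y_0\}\times S^d$.  Regard $S^{d-1}$ as the equator of $S^d$, and embed it in the boundary $S^l\times S^d$ by $y\mapsto(\psi(y),y)$.  Its normal bundle $\psi^*TS^l\oplus\RR$ is trivial, and it meets the belt sphere transversally in a copy of $W$.  Attach a $d$-handle along it, and let $X$ be the double of the resulting manifold.

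This handle decomposition comes from a Morse function $f$ and a Riemannian metric on $X$ (see \cite{Mi}).  The critical points of the $l$-handle and of the $d$-handle are hyperbolic zeros of $\grad f$, and the trajectories between them form a transversal intersection parameterized by $W$.  A compact transversal intersection persists under $C^1$-small perturbations of the field.  So Theorem \ref{main} gives, for all large $N$, fixed points $g_\pm\in S=\iota(X)$ and a family of trajectories from $g_-$ to $g_+$ in $S$, parameterized by $W$, along which the unstable and stable manifolds within $S$ are transversal.

By normal hyperbolicity, $g_\pm$ are hyperbolic in $\mca_N^\Gamma$.  Along our family, the tangent spaces of $W^u(g_-)$ and $W^s(g_+)$ are obtained from those within $S$ by adding $E^u$ and $E^s$, respectively.  Hence the intersection is transversal in $\mca_N^\Gamma$ and has the same dimension as in $S$.  The family is therefore open in $\aca^\Gamma(g_-,g_+)$.  Being compact and connected, it is a regular component.  It is $C^1$-diffeomorphic, and hence diffeomorphic, to $W$.
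\end{proof}

Homotopy spheres are stably parallelizable by \cite{KM}.  Thus every exotic sphere is a component of a moduli space of ancient homogeneous Ricci flows.  The same is true of every closed connected orientable surface or $3$-manifold.

\end{document}
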